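\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{fact}[teo]{Fact}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}

\title{On the comparison of o-minimal and semialgebraic homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\RR$ be an o-minimal expansion of a real closed field. E.~Baro and M.~Otero showed that the homotopy sets of semialgebraic sets are the same whether they are computed with semialgebraic maps or with maps definable in $\RR$. We give a short proof of their theorem, in its general relative form, from cell decomposition and semialgebraic triangulation. Normal triangulations are replaced by an elementary version of the Lebesgue covering lemma, and all homotopies are built from straight segments.
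\end{abstract}

\section{Introduction}

O-minimal homotopy theory rests on a comparison theorem of E.~Baro and M.~Otero \cite[Theorem 3.1]{BO}: a definable map between semialgebraic sets is definably homotopic to a semialgebraic map, which is unique up to semialgebraic homotopy. The obstacle to proving it is that over a non-archimedean field repeated subdivision need not make simplices small enough, so the usual proof of simplicial approximation breaks down.

In \cite{BO} the map is first composed with a definable homeomorphism of its domain, and only then approximated. The homeomorphism comes from the normal triangulation theorem, which is the subject of a separate paper \cite{B} and requires a refinement of the whole proof of the o-minimal triangulation theorem. The rest of the argument uses an extension lemma for normal triangulations, the homotopy extension lemma, and several reductions taken from H.~Delfs and M.~Knebusch \cite{DK85}. A.~Pi\c{e}kosz \cite{Pi} states the comparison for locally definable spaces, also by the method of \cite{DK85}. A.~Achille and A.~Berarducci \cite{AB} reach comparison results through a Vietoris--Smale theorem, again using normal triangulations. A related comparison with simplicial sets appears in \cite{BC}.

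The aim of this paper is to give a simpler proof (see Theorem \ref{teo:main} for the statement). We keep from \cite{BO} the idea of composing with a self-map of the domain, but we observe that \emph{this map need not be injective}. Once it may collapse segments, it can be written down on a cube, one coordinate at a time, from a cell decomposition. This is done in Section \ref{slebesgue}. In Section \ref{ssets} one formula gives the semialgebraic approximation and a second one makes the homotopy relative. We use no normal triangulations, no homotopy extension lemma and no result of \cite{BO} or \cite{DK85}, and only semialgebraic sets are ever triangulated. The same argument covers systems of sets and domains which are not closed and bounded, and it gives the comparison with classical homotopy as well (Corollary \ref{cor:real}).

Several ingredients are borrowed. The local form of Lemma \ref{lema:cut} is a standard tool in proofs of homotopy invariance (cf.\ \cite{D}), and the first paragraph of our proof follows \cite[Lemma 2.7]{F}. Refinements of coverings by bands whose boundaries may touch occur in W.~Paw\l ucki's work on capsules \cite{Pa}. Extending the functions of a cell decomposition to the whole base, and parametrizing the bands affinely, are devices from the usual proof of the triangulation theorem \cite[Chapter 8]{vdD}. Lemma \ref{lema:collar} is an explicit form of the neighbourhood retractions of \cite{DK84} and \cite[Chapter 8]{vdD}. The approximating map is the classical map into the nerve of a covering, and injectivity is deduced from surjectivity as in \cite{DK85,BO}. What we believe to be new is the direct construction in Lemma \ref{lema:cube} and the proof of the comparison theorem that results from it.

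\section{Preliminaries}\label{sprelim}

Throughout, $\RR$ is an o-minimal expansion of a real closed field $R$, $\RR_0$ is the field structure of $R$, and $I=[0,1]\subset R$. Definability refers to $\RR$ and allows parameters. The words \emph{map} and \emph{function} include continuity. A \emph{covering} of a set $S$ is a finite family of relatively open subsets with union $S$; it is definable, or semialgebraic, if its members are. For a definable open subset $V$ of a definable set $S$ we put
$$d_V(x)=\inf\big(\{1\}\cup\{\|x-y\|:y\in S\setminus V\}\big),\qquad x\in S.$$
This definable function is positive exactly on $V$, and it is semialgebraic when $S$ and $V$ are.

As in \cite[Chapter 8]{vdD}, simplices are open and complexes are finite, and a complex $K$ need not contain the faces of its simplices. Adding them gives a closed complex $\overline K$. We rely on the following textbook results; see \cite{vdD}, Chapter 3, \S2, Chapter 6, \S1, and Chapter 8, \S2, respectively.

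\begin{fact}\label{fact}
(i) Given finitely many definable subsets of $R^n$, there is a cell decomposition of $R^n$ partitioning each of them. Every cell is mapped homeomorphically onto an open subset of some $R^d$ by a coordinate projection.\\
(ii) A definable function on a closed bounded interval has a minimum.\\
(iii) Given a semialgebraic set and finitely many semialgebraic subsets, there is a semialgebraic homeomorphism of the set onto the realization $|K|$ of a complex which carries each of the subsets onto a union of simplices.
\end{fact}

Let $K$ be a complex. We order $\overline K$ by the face relation, and for $x,y\in|\overline K|$ we write $y\preceq x$ if $y$ is in the closure of the simplex containing $x$. This relation is transitive. Let $\hat\sigma$ be the barycenter of $\sigma$. For a family $w=(w_\sigma)$ of nonnegative weights on some simplices of $\overline K$, with nonempty \emph{support} $\{\sigma:w_\sigma>0\}$, we put
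$$\langle w\rangle=\frac{\sum_\sigma w_\sigma\hat\sigma}{\sum_\sigma w_\sigma}.$$
Let $b_\sigma:|K|\to I$, $\sigma\in\overline K$, be the barycentric coordinate at the vertex $\hat\sigma$ in the barycentric subdivision of $\overline K$. These functions are semialgebraic, $x=\langle b(x)\rangle$, and the support of $b(x)=(b_\sigma(x))_\sigma$ is a chain whose largest element is the simplex containing $x$. The next remark follows at once from the definitions.

\begin{obs}\label{obs}
(a) If the support of $w$ is a chain, then $\langle w\rangle$ lies in its largest simplex. In particular $\langle w\rangle\preceq x$ if the support of $w$ is contained in that of $b(x)$.\\
(b) If $y\preceq x$, then $(1-t)x+ty$ is in the same simplex as $x$ for $0\le t<1$. So all points of the segment $[x,y]$ are $\preceq x$, and any union of simplices containing $x$ and $y$ contains $[x,y]$.\\
(c) Let $A$ be a union of simplices which is closed in $|K|$. If $x\in A$, $y\in|K|$ and $y\preceq x$, then $y\in A$.
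\end{obs}

The following lemma will serve to keep a homotopy fixed on a closed set.

\begin{lema}\label{lema:collar}
Let $C$ be a union of simplices of $K$ which is closed in $|K|$. There are semialgebraic maps $u:|K|\to|K|$ and $s:|K|\to I$ such that\\
(i) $u(x)\preceq x$ for all $x$,\\
(ii) $u(x)=x$ and $s(x)=1$ for $x\in C$, and\\
(iii) $u(x)\in C$ whenever $s(x)>0$.
\end{lema}

\begin{proof}
Let $c$ and $e$ be the sums of the $b_\tau$, $\tau\in K$, with $\tau\subset C$ and with $\tau\not\subset C$ respectively. Then $c+e>0$, and we set $s=\max(0,c-e)/(c+e)$. For $\tau\in K$ put
$$a_\tau=b_\tau\ \text{ if }\tau\subset C,\qquad a_\tau=\max(0,b_\tau-c)\ \text{ if }\tau\not\subset C.$$
These functions have no common zero: this is clear where $c>0$, and where $c=0$ they equal the $b_\tau$. For the missing faces $\sigma\in\overline K\setminus K$, if there are any, put
$$a_\sigma=b_\sigma\cdot\frac{\sum_{\sigma<\tau\in K}a_\tau}{\sum_{\sigma<\tau\in K}b_\tau}.$$
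Where the denominator vanishes so does $b_\sigma$, and there we put $a_\sigma=0$. Since $0\le a_\sigma\le b_\sigma$, the function $a_\sigma$ is continuous.

Let $u(x)=\langle a(x)\rangle$. The support of $a(x)$ is contained in that of $b(x)$, and by the last formula its largest element belongs to $K$. Hence $u(x)\in|K|$ and (i) holds. If $x\in C$, then $e(x)=0$ by Remark \ref{obs}(c), so $a(x)=b(x)$ and (ii) holds. If $s(x)>0$, then $c(x)>e(x)$, so $a_\tau(x)=0$ for every $\tau\in K$ not contained in $C$. This gives (iii).
\end{proof}

\section{The o-minimal Lebesgue lemma}\label{slebesgue}

We show that a definable covering acquires a semialgebraic refinement after it is pulled back by a map preserving faces. We start with one coordinate.

Let $U$ be a definable open subset of $I^{n+1}$ and let $\xi\le\eta$ be definable functions from a set $W\subset I^n$ to $I$. Then
\begin{equation}\label{eq:open}
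\{x\in W:\{x\}\times[\xi(x),\eta(x)]\subset U\}\quad\text{is open in }W.
\end{equation}
Indeed, $d_U$ has a minimum $\varepsilon>0$ on such a segment, and the segments over nearby points stay at distance less than $\varepsilon$ from it.

\begin{lema}\label{lema:cut}
Let $(U_j)_{j\in J}$ be a definable covering of $I^{n+1}$. There are definable functions $0=t_0\le t_1\le\dots\le t_N=1$ on $I^n$ such that, for each $x\in I^n$ and $1\le k\le N$, the segment $\{x\}\times[t_{k-1}(x),t_k(x)]$ lies in some $U_j$.
\end{lema}

\begin{proof}
Call an interval $E\subset I$ \emph{small over $x$} if $\{x\}\times E$ lies in some $U_j$. Take a cell decomposition of $R^{n+1}$ partitioning the $U_j$, and let $D\subset I^n$ be a cell of the induced decomposition of $R^n$. The cells in $D\times I$ are the graphs of functions $0=\xi_0<\xi_2<\dots<\xi_{2r}=1$ on $D$ and the bands between them. If $U_j$ contains one of these graphs then, being open, it meets the adjacent bands, and so contains them. Thus, putting $\xi_{2l+1}=(\xi_{2l}+\xi_{2l+2})/2$, every $[\xi_{l-1}(x),\xi_l(x)]$ is small over $x$, for $x\in D$. Let $\pi$ be the projection given for $D$ by Fact \ref{fact}(i). Composing with $(\pi|_D)^{-1}\circ\pi$, we extend the $\xi_l$ to the open subset $I^n\cap\pi^{-1}(\pi(D))$ of $I^n$. By \eqref{eq:open}, the intervals $[\xi_{l-1}(x),\xi_l(x)]$ remain small over $x$ for all $x$ in a definable open neighbourhood $W_D$ of $D$ in $I^n$.

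The sets $W_D$ cover $I^n$, so we may put $\chi_D=d_{W_D}/\max_{D'}d_{W_{D'}}$. For each $D$ and each of its functions $\xi_l$, extend $\chi_D\xi_l$ by zero outside $W_D$. The result is continuous on $I^n$, as it lies between $0$ and $\chi_D$. Let $t_0(x)\le\dots\le t_N(x)$ be the values at $x$ of all these functions, listed in increasing order with repetitions. Each $t_k$ is definable and continuous, being the minimum of the maxima of the subfamilies with $k+1$ members.

Given $x$, choose $D$ with $\chi_D(x)=1$. Then $x\in W_D$, and the corresponding values $0=\xi_0(x)<\xi_1(x)<\dots<\xi_{2r}(x)=1$ all occur among the $t_k(x)$. Hence $t_0(x)=0$, $t_N(x)=1$, and each $[t_{k-1}(x),t_k(x)]$ is contained in one of the small intervals $[\xi_{l-1}(x),\xi_l(x)]$.
\end{proof}

\begin{lema}[\textbf{o-minimal Lebesgue lemma}]\label{lema:cube}
Let $(U_j)_{j\in J}$ be a definable covering of $I^n$. There are a definable map $\theta=(\theta_1,\dots,\theta_n):I^n\to I^n$ and a semialgebraic covering $(V_j)_{j\in J}$ of $I^n$, defined without parameters, such that\\
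(i) $\theta_i(x)=x_i$ whenever $x_i\in\{0,1\}$, and\\
(ii) $\theta(V_j)\subset U_j$ for all $j$.
\end{lema}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Given a definable covering $(U_j)_{j\in J}$ of $I^{n+1}$, take $t_0,\dots,t_N$ from Lemma \ref{lema:cut}. By that lemma and \eqref{eq:open}, the sets
$$U'_\alpha=\{x\in I^n:\{x\}\times[t_{k-1}(x),t_k(x)]\subset U_{\alpha_k}\text{ for }k=1,\dots,N\},\quad\alpha\in J^N,$$
form a definable covering of $I^n$. Let $\theta'$ and $(V'_\alpha)$ be given for it by the induction hypothesis.

Divide $I$ into consecutive closed intervals $I_0,\dots,I_{2N}$ of equal length. Let $T:I^n\times I\to I$ be the definable map such that $T(x,\cdot)$ has the constant value $t_k(x)$ on $I_{2k}$ and is affine on each interval of odd index. For $1\le k\le N$ let $E_k$ be the interior in $I$ of $I_{2k-2}\cup I_{2k-1}\cup I_{2k}$. The $E_k$ cover $I$, and $T(x,\cdot)$ maps $E_k$ into $[t_{k-1}(x),t_k(x)]$. Therefore
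$$\theta(x,y)=\big(\theta'(x),\,T(\theta'(x),y)\big)$$
maps $V'_\alpha\times E_k$ into $U_{\alpha_k}$. It satisfies (i) because $\theta'$ does, $T(\cdot,0)=0$ and $T(\cdot,1)=1$. We take for $V_j$ the union of the sets $V'_\alpha\times E_k$ with $\alpha_k=j$.
\end{proof}

Barycentric coordinates carry this result over to any complex, closed or not.

\begin{cor}\label{cor:complex}
Let $K$ be a complex and $(U_j)_{j\in J}$ a definable covering of $|K|$. There are a definable map $\phi:|K|\to|K|$ and a semialgebraic covering $(V_j)_{j\in J}$ of $|K|$ such that $\phi(x)\preceq x$ for all $x$ and $\phi(V_j)\subset U_j$ for all $j$.
\end{cor}

\begin{proof}
In the cube $I^K$, with one coordinate for each simplex of $K$, let $Z$ be the set of points whose support is a chain and which have some coordinate equal to $1$. It is a union of closed faces of the cube. We have semialgebraic maps
$$p:|K|\to Z,\quad p(x)=\frac{(b_\sigma(x))_{\sigma\in K}}{\max_{\sigma\in K}b_\sigma(x)},\qquad\quad q:Z\to|K|,\quad q(z)=\langle z\rangle.$$
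Apply Lemma \ref{lema:cube} to the covering of $I^K$ by the sets $q^{-1}(U_j)\cup(I^K\setminus Z)$, obtaining $\theta$ and $(V'_j)$. By (i), $\theta$ does not enlarge supports and $\theta(Z)\subset Z$. Put $\phi=q\circ\theta\circ p$ and $V_j=p^{-1}(V'_j)$. Then $\phi(V_j)\subset U_j$ by (ii), and $\phi(x)\preceq x$ by Remark \ref{obs}(a).
\end{proof}

\section{The o-minimal homotopy sets}\label{ssets}

Let $\X=(X,A_1,\dots,A_m)$ and $\Y=(Y,B_1,\dots,B_m)$ be systems of semialgebraic sets, with $A_i\subset X$ and $B_i\subset Y$. A map $\X\to\Y$ is a map $X\to Y$ sending each $A_i$ into $B_i$. Fix a semialgebraic set $C\subset X$ and a semialgebraic map $h:C\to Y$ with $h(C\cap A_i)\subset B_i$ for all $i$. A \textbf{homotopy relative to $h$} is a map $H:X\times I\to Y$ such that every $H_t=H(\cdot,t)$ is a map $\X\to\Y$ extending $h$. The \textbf{homotopy set} $[\X,\Y]_h^{\RR}$ consists of the definable maps $\X\to\Y$ extending $h$, modulo definable homotopy relative to $h$. With semialgebraic maps and homotopies we get $[\X,\Y]_h^{\RR_0}$.

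We can now state the comparison theorem. Theorem 3.1 of \cite{BO} is the case in which $m=1$ and $X$ is closed and bounded; the general case is their Corollary 3.3.

\begin{teo}[Baro--Otero]\label{teo:main}
If $C,A_1,\dots,A_m$ are closed in $X$, then
$$\rho:[\X,\Y]_h^{\RR_0}\to[\X,\Y]_h^{\RR},\qquad[f]\mapsto[f],$$
is a bijection.
\end{teo}

All the work lies in surjectivity.

\begin{prop}\label{prop:onto}
If $C,A_1,\dots,A_m$ are closed in $X$, then every definable map $f:\X\to\Y$ extending $h$ is definably homotopic, relative to $h$, to a semialgebraic map.
\end{prop}

To deduce the theorem we must check that $\rho$ is injective. Let $F$ be a definable homotopy relative to $h$ between two semialgebraic maps. Its restriction to the closed subset $C'=(X\times\{0,1\})\cup(C\times I)$ of $X\times I$ is semialgebraic. By the proposition there is a semialgebraic map $(X\times I,A_1\times I,\dots,A_m\times I)\to\Y$ which agrees with $F$ on $C'$. This is a semialgebraic homotopy relative to $h$ between the same two maps.

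\begin{proof}[Proof of Proposition \ref{prop:onto}]
By Fact \ref{fact}(iii) we may suppose first that $Y=|L|$, with each $B_i$ a union of simplices, and then that $X=|K|$, with $C$, each $A_i$ and each $h^{-1}(\tau)$, $\tau\in L$, a union of simplices. The notation of Section \ref{sprelim} will be used for both complexes. As $h$ is continuous and sends each simplex in $C$ into a simplex of $L$, Remark \ref{obs}(c) gives
\begin{equation}\label{eq:mono}
x\in C,\ y\in X,\ y\preceq x\quad\Longrightarrow\quad y\in C\ \text{ and }\ f(y)=h(y)\preceq h(x).
\end{equation}
In Step 1 we deform $f$ to a semialgebraic map, letting its values on $C$ move only within closed simplices. In Step 2 we cancel this movement.

\medskip
\emph{Step 1: There is a definable homotopy $H$, through maps $H_t:\X\to\Y$, from $f$ to a semialgebraic map $g$, such that}
\begin{equation}\label{eq:control}
H_t(x)\preceq h(x)\qquad\text{for all }x\in C,\ t\in I.
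\end{equation}
For $\tau\in L$ consider the definable open subset
$$U_\tau=\{x\in X:b_\tau(f(x))>0\}\setminus\bigcup\{A_i:\tau\not\subset B_i\}$$
of $X$. These sets cover $X$, since $x\in U_\tau$ when $\tau$ is the simplex containing $f(x)$. Take $\phi$ and $(V_\tau)_{\tau\in L}$ from Corollary \ref{cor:complex}, and define the semialgebraic map
$$g(x)=\big\langle(d_{V_\tau}(x))_{\tau\in L}\big\rangle,\qquad x\in X.$$
If $d_{V_\tau}(x)>0$ then $\phi(x)\in U_\tau$, so $\tau$ belongs to the support of $b(f(\phi(x)))$. By Remark \ref{obs}(a),
$$g(x)\preceq f(\phi(x)),$$
and $g(x)$ lies in a simplex $\tau\in L$ with $\phi(x)\in U_\tau$. If $x\in A_i$, then $\phi(x)\in A_i$ by Remark \ref{obs}(c), and the definition of $U_\tau$ forces $\tau\subset B_i$. Thus $g$ is a map $\X\to\Y$. Put
$$H_t(x)=\begin{cases}
f\big((1-2t)x+2t\,\phi(x)\big)&\text{if }0\le t\le\frac12,\\[2pt]
(2-2t)\,f(\phi(x))+(2t-1)\,g(x)&\text{if }\frac12\le t\le1.
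\end{cases}$$
By Remark \ref{obs}(b), applied in $K$ and in $L$, each $H_t$ is a well-defined map $\X\to\Y$. For $t\le\frac12$, condition \eqref{eq:control} follows from \eqref{eq:mono}. For $t\ge\frac12$ and $x\in C$ we have $H_t(x)\preceq f(\phi(x))\preceq h(x)$.

\medskip
\emph{Step 2: The homotopy can be made relative to $h$.} Take $u$ and $s$ from Lemma \ref{lema:collar}. By Remark \ref{obs}(c), $u(A_i)\subset A_i$. Hence, by Remark \ref{obs}(b), $(x,t)\mapsto f((1-t)x+tu(x))$ is a definable homotopy relative to $h$ from $f$ to $f\circ u$. Now put
$$G_t(x)=(1-s(x))\,H_t(u(x))+s(x)\,f(u(x)).$$
This is definable and continuous in $(x,t)$. The points $H_t(u(x))$ and $f(u(x))$ lie in $Y$, and they lie in $B_i$ if $x\in A_i$. The same is true of $G_t(x)$. This is obvious if $s(x)=0$. If $s(x)>0$, then $u(x)\in C$, so $H_t(u(x))\preceq f(u(x))$ by \eqref{eq:control}, and Remark \ref{obs}(b) applies. Moreover $G_t(x)=h(x)$ for $x\in C$. So $G$ is a homotopy relative to $h$ from $G_0=f\circ u$ to the map
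$$G_1(x)=\begin{cases}
g(u(x))&\text{if }s(x)=0,\\
(1-s(x))\,g(u(x))+s(x)\,h(u(x))&\text{if }s(x)>0,
\end{cases}$$
which is semialgebraic.
\end{proof}

The proof also yields the transfer to the real field. In \cite[Corollaries 3.4 and 4.3]{BO} this is obtained by combining Theorem \ref{teo:main} with two further comparison theorems from \cite{DK85}.

\begin{cor}\label{cor:real}
In the situation of Theorem \ref{teo:main}, suppose that $\X$, $\Y$ and $h$ are defined in $\RR_0$ without parameters. Then $[\X,\Y]_h^{\RR}$ is in canonical bijection with the classical homotopy set $[\X(\mathbb R),\Y(\mathbb R)]_h$ of the realizations over $\mathbb R$. In particular, if $(Y,y_0)$ is a pointed semialgebraic set defined without parameters, then $\pi_n(Y,y_0)^{\RR}=[(I^n,\partial I^n),(Y,y_0)]^{\RR}$ is isomorphic to $\pi_n(Y(\mathbb R),y_0)$ for all $n\ge1$.
\end{cor}

\begin{proof}
Let $P$ be the homotopy set formed with semialgebraic maps and homotopies defined without parameters. It does not depend on $R$, because the theory of real closed fields is complete. In the proof of Proposition \ref{prop:onto} we can choose the triangulations over the real algebraic numbers. The covering given by Lemma \ref{lema:cube} needs no parameters, so neither do the $V_\tau$, $g$, $u$, $s$ and $G_1$. Thus $P\to[\X,\Y]_h^{\RR}$ is surjective, and it is injective by the same argument as $\rho$.

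Over $\mathbb R$, compactness shows that Lemma \ref{lema:cube} holds for an arbitrary covering, with $\theta$ the identity and each $V_j$ a finite union of boxes with rational vertices. The remaining constructions then apply to any continuous $f$ and give continuous homotopies. So $P\to[\X(\mathbb R),\Y(\mathbb R)]_h$ is a bijection too. In the case of homotopy groups, both bijections respect concatenation.
\end{proof}

\end{document}
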